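\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\def\HH{\mathcal{H}}
\def\WW{\mathcal{W}}
\def\Abar{\overline{\mathcal A}}
\def\Fbar{\overline{F}}
\def\CC{\mathbb{C}}
\def\Lc{L_{\mathbb C}}
\def\Ec{E_{\mathbb C}}
\def\Aut{{\rm Aut}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Normal and smooth strata for hyperplane arrangements\\ and Jordan classes in reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\WW$ be any discrete group of isometries of a Euclidean space containing a reflection group as a normal subgroup. The reflection arrangement stratifies the quotient of the complexified space by $\WW$. We determine which strata are normal and which are smooth, in terms of the Coxeter graph and of the stabiliser of a chamber. As an application, we classify the normal and the smooth categorical quotients of closures of Jordan classes and of sheets in every complex connected reductive group. This extends the classification of normal quotients for simple groups by Carnovale and Esposito, and corrects it for half-spin groups.
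\end{abstract}

\section{Introduction}

Jordan classes in a complex semisimple Lie algebra were introduced in \cite{BK,Bo} as a tool for the study of sheets. The categorical quotient of the closure of such a class is the image, in the quotient of a Cartan subalgebra by the Weyl group, of an intersection $L$ of root hyperplanes. Richardson \cite{Ri} showed that this image is normal exactly when all invariants of the stabiliser of $L$ extend to invariants of the Weyl group, and he decided when this happens in the classical types. The classification was completed by Broer \cite{Br} and by Douglass and R\"ohrle \cite{DR}, who treated all finite Coxeter groups. Complex reflection groups were considered in \cite{ABDR}.

For a reductive group $G$ the corresponding classes are due to Lusztig \cite{Lu}, and the normalisation of their quotients is described in \cite{CE1}. In \cite{CE}, Carnovale and Esposito realised these quotients as strata $X(\HH,K,L)$. Here $L$ is a flat of an affine reflection arrangement $\HH$, and $K$ is a group of symmetries of a chamber. They asked for which triples $(\HH,K,L)$ the stratum is unibranch, normal or smooth, and they characterised unibranch points by a condition on orbits. They settled normality and smoothness for $K=1$, a result applied in \cite{ACE}. They also listed the normal strata for simple $G$, one isogeny class at a time. As far as we know, no classification was available for general $K$, or even for general semisimple $G$. The latter case does not reduce to that of simple groups, see Example \ref{ex:product}.

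In this paper we answer the normality and smoothness questions for every $\HH$, $K$ and $L$. The arrangement may be reducible or non-crystallographic, and $K$ may be non-abelian or infinite and may permute the irreducible factors. Let $F$ be a face of the fundamental chamber spanning $L$. Our main result, Theorem \ref{thm:main}, says that the stratum is normal if and only if two conditions hold. Condition (A) concerns the faces $F'$ of the chamber whose span is conjugate to $L$ and whose closure meets $\Fbar$. It asks that $K$ can move $F$ to $F'$ while fixing $\Fbar\cap\overline{F'}$ pointwise and preserving any given colouring of certain components of a subgraph of the Coxeter graph. Condition (B) excludes nine local configurations. A normal stratum is smooth if and only if the stabilisers of the points of $F$ act on $L$ as reflection groups.

The local point of view, the set of faces $F'$ and condition (A) without colours all come from \cite{CE}. For finite irreducible groups with $K=1$ we use the tables in \cite{DR}. The new ingredient is the scheme structure of the intersections of the $K$-translates of a stratum. These translates can be tangent, and the number of colours is their order of contact. We show that an invariant extends as soon as its translates agree on these possibly non-reduced intersections. The colours are needed: Example \ref{ex:alternating} gives unibranch strata of arbitrarily large dimension with a single non-normal point.

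In Theorem \ref{thm:reductive} we deduce one criterion for normality, and one for smoothness, valid for all complex connected reductive groups. For simple groups the colours matter for exactly one stratum in each group ${\rm HSpin}_{8r}$ with $r\geq2$, and nowhere else. That stratum is not normal, although it is listed as normal in the arXiv version of \cite{CE}, see Remark \ref{rem:correction}.

\section{Notation, basic definitions and motivation}

\subsection{Hyperplane arrangements and main question}\label{sec:basic}

Let $E$ be a Euclidean affine space with direction $V$. Let $\HH$ be an admissible hyperplane arrangement in $E$: this means that the group $W$ generated by the reflections in its hyperplanes acts properly and preserves $\HH$. Let $\WW$ be a group of isometries of $E$ which acts properly, contains $W$ and preserves $\HH$. If $K$ is the stabiliser in $\WW$ of a chamber $\mathcal A$, then $\WW=K\ltimes W$. Unlike \cite{CE}, we put no further restriction on $K$. Stabilisers of points are denoted by superscripts, and $\CC[U]$ is the algebra of complex polynomial functions on a real vector space $U$.

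We recall some facts from \cite[V.3]{Bou}. The closure $\Abar$ is a product of simplices, simplicial cones and a vector space, and
\begin{equation}\label{eq:fund}
x\in\Abar,\quad w\in W,\quad wx\in\Abar\qquad\Longrightarrow\qquad wx=x.
\end{equation}
The set $S$ of walls of $\mathcal A$ is the set of nodes of the Coxeter graph of $W$; we number nodes as in \cite{Bou}. For a point $x\in\Abar$ and a relatively open face $F$ of $\Abar$, we write $S_x$ and $S_F$ for the sets of walls containing them. The map $F\mapsto S_F$ is a bijection onto the subsets of finite type, that is, those $I\subset S$ for which the parabolic subgroup $W_I$ is finite. We have $\WW^x=K^x\ltimes W_{S_x}$. A point $x$ of a face is called \emph{generic} if $K^x$ fixes that face pointwise. Generic points are dense in every face.

Every flat of $\HH$ is $W$-conjugate to the affine span of a face of $\Abar$. Throughout the paper we fix such a face $F$, and we use the following notation:

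\medskip
\noindent $L$, the affine span of $F$, and $\HH^L$, the arrangement induced on $L$;\\
$J=S_F$;\\
$X=X(\HH,K,L)=\WW\Lc/\WW$, a closed analytic subvariety of $\Ec/\WW$;\\
$\Gamma$, the stabiliser of $L$ in $\WW$, and $K_F$, the stabiliser of $F$ in $K$;\\
$\overline\Gamma$ and $\overline K_F$, the groups that they induce on $L$;\\
$\Sigma$, the set of faces of $\Abar$ whose span is $\WW$-conjugate to $L$.
\medskip

The set $\Sigma$ can be computed from the Coxeter graph \cite[\S7]{CE}. The question we address, posed in \cite[\S2.2.3]{CE}, is to decide when $X$ is normal and when it is smooth.

Let $s\in S\setminus J$ be such that $J\cup\{s\}$ is of finite type. It determines a facet $F_s$ of $F$. Let $w_s$ be the longest element of $W_{J\cup\{s\}}$, let $s^*=w_ssw_s$, and let $F^s$ be the face with $S_{F^s}=(J\cup\{s\})\setminus\{s^*\}$. Then $w_s$ fixes $F_s$ pointwise and maps $F^s$ to the chamber of $\HH^L$ adjacent to $F$ along $F_s$. In particular $F^s\in\Sigma$. The node $s^*$ is read off from the component of $s$ in $J\cup\{s\}$. It is the image of $s$ under the non-trivial symmetry if this component has type $A_n$ ($n\geq2$), $D_{2n+1}$, $E_6$ or $I_2(2n+1)$, and it is $s$ otherwise. We call $J$ \emph{self-opposed} if $s^*=s$ for all such $s$, see \cite[\S2.3]{GP}.

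\subsection{The conditions (A) and (B)}

For a connected Coxeter graph $C$ of finite type we set
\begin{equation*}
\mu(C)=\begin{cases}m&\text{if $C$ has type $D_{2m}$ or $I_2(2m)$, with $m\geq2$,}\\
3&\text{if $C$ has type $F_4$,}\\
\infty&\text{otherwise.}\end{cases}
\end{equation*}
Here $B_2=I_2(4)$ and $G_2=I_2(6)$.

Let $F'\in\Sigma$ with $\Fbar\cap\overline{F'}\neq\emptyset$, and let $J'=S_{F'}$. The walls containing $\Fbar\cap\overline{F'}$ are those in $J\cup J'$. Hence an element of $K$ fixing this intersection pointwise permutes the connected components of $J\cup J'$.

\begin{definition}
A component of $J\cup J'$ is \emph{mixed} if it is contained neither in $J$ nor in $J'$. A \emph{colouring} is a function $c$ on the set of components of $J\cup J'$, with integer values $0\leq c(C)<\mu(C)$, which vanishes on the components that are not mixed.
\end{definition}

\begin{definition}\label{def:exceptional}
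Let $C$ be a connected Coxeter graph, $I\subset C$ and $\Omega\leq\Aut(C)$. The triple $(C,I,\Omega)$ is \emph{exceptional} in the following cases:
\begin{enumerate}[label=(\roman*)]
\item $\Omega=1$ and $(C,I)$ has type $(E_6,D_4)$, $(E_7,D_4+A_1)$, $(E_8,D_4+A_2)$, $(E_8,D_6)$, $(E_8,E_6)$, $(F_4,B_2)$ or $(H_4,I_2(5))$;
\item $\Omega\neq1$ and $(C,I)$ has type $(F_4,A_2)$;
\item $3$ divides $\#\Omega$ and $(C,I)$ has type $(D_4,2A_1)$.
\end{enumerate}
\end{definition}

For $x\in\Fbar$ and a component $C$ of $S_x$, let $\Omega^x_C\leq\Aut(C)$ be the group induced by the stabiliser of $C$ in $K^x$. Our two conditions are the following.
\begin{itemize}
\item[(A)] For every $F'\in\Sigma$ with $\Fbar\cap\overline{F'}\neq\emptyset$ and every colouring $c$, there is $h\in K$ which fixes $\Fbar\cap\overline{F'}$ pointwise, preserves $c$ and satisfies $hF=F'$.
\item[(B)] There is no $x\in\Fbar$ and no component $C$ of $S_x$ for which the triple $(C,J\cap C,\Omega^x_C)$ is exceptional.
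\end{itemize}
We denote by (A$_0$) the condition obtained from (A) by allowing only $c=0$. In the setting of \cite[\S6]{CE}, it expresses that $X$ is unibranch and normal in codimension $1$.

\subsection{Main motivation: Jordan classes in reductive groups}\label{sec:jordan}

Let $G$ be a complex connected reductive group, with maximal torus $T$, Weyl group $W_0$, cocharacter lattice $\Lambda$ and coroot lattice $Q^\vee$. Take $E=\Lambda\otimes\mathbb R$, let $\HH$ consist of the hyperplanes on which some root takes a given integer value, and let $\WW=W_0\ltimes\Lambda$. Then $S$ is the union of the extended Dynkin diagrams of the simple factors of $G$, and $K\simeq\Lambda/Q^\vee=\pi_1(G)$ is abelian. It acts on each extended diagram through the corresponding group $P^\vee/Q^\vee$, and by translations in the direction of the centre.

The map $\exp(2\pi i\,\cdot)$ identifies $\Ec/\WW$ with $T/W_0\simeq G/\!/G$. It maps the complexified flats onto the cosets $Z(M)^\circ t$, where $t\in T$ and $M$ is the connected centraliser of $t$. If $\mathcal J$ is the Jordan class of an element with semisimple part $t$, then $\overline{\mathcal J}/\!/G$ is the image of this coset in $T/W_0$. So the varieties $\overline{\mathcal J}/\!/G$ are precisely the strata $X(\HH,K,L)$. This is shown in \cite[\S2.4]{CE} for semisimple $G$, and the argument does not use semisimplicity. Since every sheet has a dense Jordan class, quotients of closures of sheets are included. Normality and smoothness have the same meaning in the algebraic and in the analytic category.

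\section{Normalisation and local geometry of strata}\label{sec:local}

The two lemmas in this section adapt results of \cite[\S\S3--6]{CE} to arbitrary $K$. For $x\in L$ we take $x$ as origin and consider the restriction map
\begin{equation*}
\rho_x\colon\CC[V]^{\WW^x}\longrightarrow\CC[L]^{\Gamma^x}.
\end{equation*}

\begin{lemma}\label{lem:local}
The natural map $\nu\colon\Lc/\Gamma\to X$ is the normalisation. Every germ of $X$ is isomorphic to the germ at the class of a point of $L$. The stratum is normal at the class of $x\in L$ if and only if $\WW x\cap L=\Gamma x$ and $\rho_x$ is surjective.
\end{lemma}
\begin{proof}
The source of $\nu$ is normal, and $\nu$ is finite and surjective because $\WW$ acts properly. Suppose that $z\in\Lc$ lies only on those hyperplanes that contain $L$, and that $gz\in\Lc$ with $g\in\WW$. Then $g^{-1}L\supset L$, so $g\in\Gamma$. Thus $\nu$ is generically injective.

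The germ of $X$ at the class of $z$ is the quotient by $\WW^z$ of the germ of the union of the translates of $\Lc$ through $z$. Write $z=x+iy$ with $x\in L$ and $y\in V$. For small $\varepsilon>0$ the real point $x+\varepsilon y$ has the same stabiliser as $z$ and lies on the same translates. Translation by $(\varepsilon-i)y$ identifies the two germs.

The fibre of $\nu$ over the class of $x$ is $(\WW x\cap L)/\Gamma$. If it is a single point, then the germ of $\Lc/\Gamma\to\Ec/\WW$ there is the germ of the map of cones $\Lc/\Gamma^x\to V_\CC/\WW^x$ at the vertex. By the graded Nakayama lemma, this is a closed embedding if and only if $\rho_x$ is surjective.
\end{proof}

\begin{lemma}\label{lem:R}
Suppose that $\overline\Gamma$ contains the reflections of $L$ in all walls of $F$, and let $R$ be the group they generate. Then $\Fbar$ meets every $R$-orbit in $L$ exactly once, $\Sigma=KF$, and
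\begin{equation*}
\overline\Gamma=\overline K_F\ltimes R,\qquad\overline\Gamma^x=\overline K_F^x\ltimes R^x\quad\text{for }x\in\Fbar.
\end{equation*}
The hypothesis holds if $J$ is self-opposed or if {\rm(A$_0$)} holds. In the latter case $\WW x\cap L=\Gamma x$ for all $x\in L$.
\end{lemma}
\begin{proof}
The group $R$ preserves $\HH^L$. It is transitive on the chambers of $\HH^L$, as any two of them are joined by a gallery. Hence it contains the reflections in all hyperplanes of $\HH^L$, and $\HH^L$ is admissible with reflection group $R$. By \eqref{eq:fund}, an element $kw\in\WW$ mapping a face of $\Abar$ to $F$ agrees with $k$ on that face. This gives $\Sigma=KF$, and it shows that the stabiliser of $F$ in $\overline\Gamma$ is $\overline K_F$. The two decompositions follow from \eqref{eq:fund} for $R$.

If $s^*=s$, then $w_s$ induces the reflection in $F_s$. If $s^*\neq s$, then $\Fbar\cap\overline{F^s}=\overline{F_s}$, and the reflection is induced by $w_sh$, where $h$ is given by (A$_0$) for $F'=F^s$.

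For the last claim it suffices to consider $\WW$-conjugate points $x,y\in\Fbar$. By \eqref{eq:fund} we have $y=kx$ with $k\in K$. If $h$ is given by (A$_0$) for $F'=k^{-1}F$, then $kh\in K_F$ and $khx=y$.
\end{proof}

We shall use the following \emph{local notation at a point} $x\in\Fbar$, taken as origin. Let $C_j$ be the components of $S_x$, with Weyl groups $W_j$. We have orthogonal decompositions
\begin{equation*}
V=V_0\oplus\bigoplus_jV_j,\qquad L=V_0\oplus\bigoplus_jL_j,
\end{equation*}
where $V_0$ is fixed by $W_{S_x}$ and $V_j$ is the reflection representation of $W_j$. Near $x$ the face $F$ coincides with $V_0\times\prod_jF_j$, where $F_j$ is the face of the chamber of $W_j$ attached to $J\cap C_j$. Similarly we define $F'_j$ for another face $F'$ with $x\in\overline{F'}$. The index $j$ is \emph{active} if $L_j\neq0$. We write $q_j$ for the squared norm on $V_j$, and $\Omega_j$ for $\Omega^x_{C_j}$. The group $K^x$ preserves $V_0$ and permutes the indices $j$.

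\section{Finite irreducible arrangements}\label{sec:irreducible}

In this section $W$ is finite, irreducible and essential, $E=V$ and $J\neq S$. We identify $\Aut(S)$ with the group of isometries preserving $\mathcal A$, and we set $\widehat W=\Aut(S)\ltimes W$. Let $N$ and $\widehat N$ be the groups induced on $L$ by its stabilisers in $W$ and in $\widehat W$. Let $q$ be the squared norm and let $\mu=\mu(S)$.

\begin{proposition}[\cite{Ri,Br,DR}]\label{prop:table}
Let $J$ be self-opposed. If $J=\emptyset$ or $\dim L=1$, then the restriction $\CC[V]^W\to\CC[L]^N$ is surjective. The other possibilities for $J$, and the behaviour of the restriction, are as follows.
\begin{center}
\begin{tabular}{c|l|l}
$S$&surjective&not surjective\\\hline
$A_n$&$dA_h$, with $n+1=d(h+1)$&\\
$B_n$&$B_m+dA_h$, with $n=m+d(h+1)$&\\
$D_n$&$D_m+dA_h$, with $n=m+d(h+1)$,&\\
&\quad and $m\geq2$, or $m=0$ and $h$ odd&\\
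$E_6$&$2A_2$&$D_4$\\
$E_7$&$\{2,5,7\}$, $\{1,2,3,5,7\}$, $\{2,4,5,6,7\}$&$D_4$, $D_4+A_1$\\
$E_8$&&$D_4$, $D_4+A_2$, $D_6$, $E_6$\\
$F_4$&$A_2$ (two subsets)&$B_2$\\
$H_4$&&$I_2(5)$
\end{tabular}
\end{center}
\end{proposition}
\begin{proof}
The self-opposed subsets are read off from the rule for $s^*$ in Section \ref{sec:basic}. In the classical types the rule forces all blocks of type $A$ to have the same size. In type $E$, if the branch node is not in $J$, then $J$ is self-opposed in each arm; otherwise one tests the nodes adjacent to its component in $J$. The complete list of the pairs for which the restriction is surjective is given in \cite[Theorem 2.1, Tables 1 and 2]{DR}.
\end{proof}

\begin{lemma}\label{lem:mu}
\begin{enumerate}[label=(\roman*)]
\item The $W$-invariants of even degree less than $2\mu$ are fixed by $\Aut(S)$.
\item Let $\mu<\infty$, and let $u\neq u'$ be $\Aut(S)$-conjugate unit vectors on edges of $\Abar$. Then some $W$-invariant of degree $2\mu$ takes different values at $u$ and $u'$.
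\item In type $D_4$, evaluation at the three such vectors permuted by triality gives three independent linear forms on the invariants of degree $2r$, for every $r\geq2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $\mu=\infty$, then $\widehat W\subset\pm W$. In types $D_4$, $F_4$ and $I_2(2m)$ the invariants in question are multiples of powers of $q$. In type $D_{2m}$ they are symmetric functions of the squares of the coordinates.

(iii) The invariants $q^2$, $\sum x_i^4$ and $x_1x_2x_3x_4$ take the values $(1,1,0)$ at $(1,0,0,0)$, and $(1,\frac14,\pm\frac1{16})$ at $\frac12(1,1,1,\pm1)$. Multiply them by $q^{r-2}$.

(ii) Type $D_4$ follows from (iii). In type $D_{2m}$ with $m\geq3$ use $x_1\cdots x_{2m}$, and in type $I_2(2m)$ use the real part of $z^{2m}$. In type $F_4$, the sum of the sixth powers of the long roots is proportional to $f=5q\sum x_i^4-4\sum x_i^6$. On the edges through $(1,1,0,0)$, $(2,1,1,0)$, $(3,1,1,1)$ and $(1,0,0,0)$, the function $f/q^3$ takes the distinct values $\frac32$, $\frac{23}{18}$, $\frac{11}9$ and $1$.
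\end{proof}

\begin{lemma}\label{lem:exceptional}
If $(S,J,\Omega)$ is exceptional, then some polynomial on $L$ which is invariant under the stabiliser of $L$ in $\Omega\ltimes W$ does not extend to an invariant of $\Omega\ltimes W$.
\end{lemma}
\begin{proof}
For $\Omega=1$ this is contained in Proposition \ref{prop:table}. In the other two cases the stabiliser of $F$ in $\Omega$ fixes both nodes outside $J$. By Lemma \ref{lem:R}, the stabiliser of $L$ therefore induces $N$.

For $(F_4,A_2)$ the group $N$ has type $G_2$, so it has two independent invariants of degree $6$. The $W$-invariants of degree $6$ form a plane, on which $\Omega$ acts non-trivially by Lemma \ref{lem:mu}(ii). For $(D_4,2A_1)$ the group $N$ has type $B_2$, so it has two independent invariants of degree $4$. The $W$-invariants of degree $4$ form the three-dimensional permutation representation of $\Omega$, by Lemma \ref{lem:mu}(iii). In both cases $\Omega$ fixes only a line.
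\end{proof}

For some pairs we shall have to replace $W$ by $\widehat W$. We call $(S,J)$ \emph{folded} in the following cases:
\begin{enumerate}[label=(f\arabic*)]
\item $\dim L=1$ and $J$ is not self-opposed;
\item $(S,J)$ has type $(D_n,dA_h)$, with $n=d(h+1)$, $d\geq2$, and $h\geq2$ even;
\item $(S,J)$ has type $(D_4,A_2)$;
\item $(S,J)$ has type $(E_6,D_4)$ or $(F_4,B_2)$.
\end{enumerate}

\begin{lemma}\label{lem:folded}
\begin{enumerate}[label=(\roman*)]
\item Suppose that $J$ is not self-opposed. Suppose also that for every $s\notin J$ with $s^*\neq s$ we are given $\sigma_s\in\Aut(S)$ sending $s$ to $s^*$ and fixing the other nodes outside $J$. Then $(S,J)$ is as in {\rm(f1)}, {\rm(f2)} or {\rm(f3)}, and the $\sigma_s$ generate $\Aut(S)$.
\item If $(S,J)$ is folded, then $\CC[V]^{\widehat W}\to\CC[L]^{\widehat N}$ is surjective.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $\dim L=1$ we are in case (f1), and $\Aut(S)$ has order $2$. Let $\dim L\geq2$ and $s^*\neq s$. Then $\sigma_s$ fixes a node $t\notin J$, which excludes $F_4$ and $I_2(m)$. The node $t$ does not separate $s$ from $\sigma_ss=s^*$. This excludes $A_n$, and in type $E_6$ it forces $S\setminus J=\{2,s\}$. But then $2^*\neq2$, whereas $\Aut(E_6)$ fixes the node $2$.

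In type $D_n$ with $n\geq5$ we have $\{s,s^*\}=\{n-1,n\}$, and $t^*=t$ for the other nodes $t\notin J$. So the blocks of type $A$ have a common size $h+1$, which is odd because $s^*\neq s$. This is (f2). In type $D_4$, both the branch node and the outer node $s^*$ lie in $J$. This is (f3), and the two nodes outside $J$ give two different transpositions.

(ii) In case (f1) we have $\widehat N=\{\pm1\}$ and $\CC[L]^{\widehat N}=\CC[q]$. In cases (f2) and (f3), $\widehat W$ is the Weyl group of type $B_n$ or $F_4$, and Proposition \ref{prop:table} applies to $(B_n,dA_h)$ or $(F_4,A_2)$.

In case (f4), $F$ is a plane sector of angle $\pi/3$ or $\pi/4$, and the graph automorphism exchanges its edges. So $\widehat N$ is dihedral of order $2e$, with $e=6$ or $e=8$. Its invariants are generated by $q$ and by any invariant of degree $e$ that does not vanish at some isotropic vector of $\Lc$. We take the sum of the $e$-th powers of the unit normals to the hyperplanes of $\HH$, which is $\widehat W$-invariant.

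In type $E_6$, the positive roots not vanishing on $L$ restrict to $a$, $b$ and $a+b$, eight times each, where $a=\alpha_1|_L$ and $b=\alpha_6|_L$. At the isotropic vector with $(a,b)=(1,e^{2\pi i/3})$ we have $a^6+b^6+(a+b)^6=3$. In type $F_4$ we may take $L=\{x_3=x_4=0\}$. At $(1,i,0,0)$ every unit normal takes as value a non-negative multiple of an eighth root of unity, and not all values vanish. So the sum of the eighth powers is positive.
\end{proof}

Let $Z$ be the image of $\Lc$ in $V_\CC/W$. From now on, intersections of subvarieties are scheme-theoretic. A basis of a vector space is \emph{adapted} to a family of subspaces if each of them is spanned by a part of the basis.

\begin{lemma}\label{lem:twisted}
Let $J$ be self-opposed, and let $\Omega\leq\Aut(S)$ be such that $(S,J,\Omega)$ is not exceptional. If $\sigma\in\Omega$ and $\sigma J\neq J$, then one of the following holds:
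\begin{enumerate}[label=(\alph*)]
\item $\dim L=1$, $\mu<\infty$, $\CC[Z]=\CC[q]$ and $\CC[Z\cap\sigma Z]=\CC[q]/(q^\mu)$;
\item $\#\Omega=2$, $\Fbar\cap\sigma\Fbar\neq\{0\}$, and $\sigma$ acts as the identity on $Z\cap\sigma Z$.
\end{enumerate}
Moreover, $\CC[V]^W$ has a basis adapted to the ideals of the origin and of all $\Omega$-translates of $Z$.
\end{lemma}
\begin{proof}
Let $\dim L=1$. The node outside $J$ is fixed by the opposition involution but not by $\sigma$. Hence $\mu<\infty$, and in these types $-1\in W$. Let $u$ be the unit vector in $F$. By Lemma \ref{lem:mu}(i), an invariant of degree less than $2\mu$ that vanishes on $\sigma Z$ also vanishes on $Z$. If $f$ separates $u$ and $\sigma u$ as in Lemma \ref{lem:mu}(ii), then $f-f(\sigma u)q^\mu$ vanishes on $\sigma Z$ and is a non-zero multiple of $q^\mu$ on $Z$. This proves (a).

Let $\dim L\geq2$. By Proposition \ref{prop:table} and Definition \ref{def:exceptional}(ii),(iii), we have $\#\Omega=2$ and $(S,J)$ has type $(D_n,dA_h)$, with $n=d(h+1)$, $d\geq2$ and $h$ odd. After renumbering the nodes if $n=4$, the element $\sigma$ exchanges $n-1$ and $n$. The node $h+1$ lies neither in $J$ nor in $\sigma J$, so $\Fbar\cap\sigma\Fbar\neq\{0\}$. The group $\Omega\ltimes W$ has type $B_n$, and its stabiliser of $L$ induces $N$, of type $B_d$. By Proposition \ref{prop:table} for $B_n$, every function on $Z$ is the restriction of a $\sigma$-invariant function. This proves (b).

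Two subspaces contained in a third one always admit an adapted basis. More than two translates of $Z$ occur only for the three edges in type $D_4$. Their ideals coincide in degrees at most $2$. In each higher even degree they are the kernels of three independent linear forms, by Lemma \ref{lem:mu}(iii). So an adapted basis can be chosen degree by degree.
\end{proof}

\section{Necessary conditions for normality of strata}

We return to arbitrary $\HH$ and $K$.

\begin{proposition}\label{prop:necA}
If $X$ is normal, then {\rm(A)} holds.
\end{proposition}
\begin{proof}
Let $x$ be a generic point of a facet of $F$. In the local notation, $\WW^x$ fixes $V_0$ pointwise and $V_0$ is a hyperplane in $L$. A linear form on $L$ with kernel $V_0$ is not in the image of $\rho_x$, since invariant linear forms on $V$ vanish on $V_0^\perp$. By Lemma \ref{lem:local} it is not $\Gamma^x$-invariant. So $\overline\Gamma$ contains the reflection in this facet, and Lemma \ref{lem:R} applies.

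Now let $F'\in\Sigma$ with $\Fbar\cap\overline{F'}\neq\emptyset$, and choose $k\in K$ with $kF'=F$. Let $x$ be a generic point of the face whose closure is $\Fbar\cap\overline{F'}$. Then $kx\in\Fbar\cap\Gamma x$ by Lemma \ref{lem:local}, so $kx=k_0x$ for some $k_0\in K_F$ by Lemma \ref{lem:R}. The element $h_0=k^{-1}k_0$ lies in $K^x$ and maps $F$ to $F'$. All elements of $K^x$ fix $\Fbar\cap\overline{F'}$ pointwise. It remains to modify $h_0$ so that it preserves a given colouring $c$.

We use the local notation at $x$. Here $S_x=J\cup J'$, and $C_j$ is mixed exactly when $F_j$ and $F'_j$ are both non-zero. If $F_j\neq0$, let $u_j\in F_j$ be the unit vector proportional to the sum of the unit vectors on the edges of $F_j$; otherwise let $u_j=0$. Define $u'_j$ in the same way from $F'_j$. Then $u=\sum u_j$ and $u'=\sum u'_j$ satisfy $h_0u=u'$. Suppose for the moment that
\begin{equation}\label{eq:blind}
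\text{for every $j$, each $W_j$-invariant of degree $2c(j)$ has equal values at $u_j$ and $u'_j$.}
\end{equation}
Write $q^c=\prod_jq_j^{c(j)}$ and consider
\begin{equation*}
f=\sum_{k\in K_F^x}q^{c\circ k}\big|_L .
\end{equation*}
The group $R^x$ preserves each $q_j|_L$, so $f$ is $\Gamma^x$-invariant by Lemma \ref{lem:R}. Hence $f=\rho_x(g)$ for some $g$. For a function $b$ on the set of indices, let $g_b$ be the component of $g$ of degree $0$ on $V_0$ and of degree $2b(j)$ on each $V_j$. It is a sum of products of $W_j$-invariants. The restriction of $g_c$ to $L$ is a positive multiple of $q^c$, so $g_c(u)\neq0$. Invariance of $g$ and \eqref{eq:blind} give
\begin{equation*}
g_{c\circ h_0}(u)=g_c(h_0u)=g_c(u')=g_c(u)\neq0.
\end{equation*}
Therefore $q^{c\circ h_0}$ occurs in $f$, that is, $c\circ h_0=c\circ k$ for some $k\in K^x_F$. The element $h=h_0k^{-1}$ has the properties required in (A).

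We now verify \eqref{eq:blind}. It holds if $c$ is the indicator function of a mixed component $C_j$, because the quadratic invariants of $W_j$ are multiples of $q_j$. The resulting element $h$ stabilises $V_j$ and maps $F_j$ to $F'_j$. So $u_j$ and $u'_j$ are conjugate under $\Aut(C_j)$ for every mixed $C_j$. By Lemma \ref{lem:mu}(i), condition \eqref{eq:blind} then holds for every colouring.
\end{proof}

\begin{proposition}\label{prop:necB}
If $X$ is normal, then {\rm(B)} holds.
\end{proposition}
\begin{proof}
Let $x\in\Fbar$ and let $j$ be active. Let $b\in\CC[L_j]$ be homogeneous of positive degree and invariant under the stabiliser of $L_j$ in $\Omega_j\ltimes W_j$. Viewed as a function on $L$, it is fixed by the stabiliser of $V_j$ in $\Gamma^x$, and its other $\Gamma^x$-translates vanish on $L_j$. So the sum of its distinct translates is an invariant $f$ with $f|_{L_j}=b$. If $f=\rho_x(g)$, then $g|_{V_j}$ is an invariant of $\Omega_j\ltimes W_j$ extending $b$. By Lemma \ref{lem:exceptional}, the triple $(C_j,J\cap C_j,\Omega_j)$ is not exceptional.
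\end{proof}

\section{The general case}

In this section we prove that (A) and (B) are also sufficient. We need the following standard form of the Chinese remainder theorem.

\begin{lemma}\label{lem:glue}
Let $Y=\prod_jY_j$ be a product of affine varieties, and let $Z^a=\prod_jZ^a_j$ be finitely many closed subvarieties. Suppose that each $\CC[Y_j]$ has a basis adapted to the ideals of all the $Z^a_j$. Then functions $f_a\in\CC[Z^a]$ which agree on the intersections $Z^a\cap Z^b$ are restrictions of a single function on $Y$.
\end{lemma}
\begin{proof}
The tensor product of the bases is adapted to the ideals of the $Z^a$. Each $f_a$ prescribes the coefficients of the basis elements lying outside the ideal of $Z^a$. The hypothesis on intersections says that these prescriptions are consistent.
\end{proof}

In the local notation at $x\in\Fbar$, we call an active index $j$ folded if the pair $(C_j,J\cap C_j)$ is folded. We denote by $K_{(j)}$ the group of elements of $K^x$ that stabilise $V_j$ and fix $V_0\oplus\bigoplus_{i\neq j}L_i$ pointwise.

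\begin{lemma}\label{lem:factors}
Assume {\rm(A)} and {\rm(B)}. Let $x\in\Fbar$ and let $j$ be active.
\begin{enumerate}[label=(\roman*)]
\item If $k\in K^x$ and $kj$ is active, then $k^{-1}F_{kj}=\sigma F_j$ for some $\sigma\in\Omega_j$.
\item If $j$ is folded, then $K_{(j)}\to\Aut(C_j)$ is surjective. Otherwise $J\cap C_j$ is self-opposed in $C_j$, and the restriction in Proposition \ref{prop:table} is surjective for this pair.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $F'=k^{-1}F$, so that $F'_j=k^{-1}F_{kj}$. It suffices to find $h\in K^x$ with $hF=F'$ and $hj=j$. If $\overline{F_j}\cap\overline{F'_j}\neq\{0\}$, the element given by (A$_0$) fixes a non-zero vector of $V_j$, so it will do. Otherwise $C_j$ is a mixed component of $J\cup J'$, and we apply (A) to its indicator function.

(ii) Let $s\in C_j\setminus J$ with $s^*\neq s$. Condition (A$_0$) for $F^s$ gives an element of $K_{(j)}$ sending $s$ to $s^*$ and fixing the other nodes of $C_j\setminus J$. So Lemma \ref{lem:folded}(i) settles the case in which $J\cap C_j$ is not self-opposed.

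Suppose the pair is as in (f4). Let $y$ be a generic point of the face with $S_y=J\cup C_j$. The closure of this face contains $x$, and its span is $V_0\oplus\bigoplus_{i\neq j}L_i$. Hence the stabiliser of $C_j$ in $K^y$ is $K_{(j)}$. By (B) at $y$ it acts non-trivially on $C_j$, and $\Aut(C_j)$ has order $2$.

The other entries in the last column of Proposition \ref{prop:table} are excluded by (B) at $x$, except for $(E_7,D_4)$ and $(E_8,D_4)$. In these two cases let $C\subset C_j$ be the subgraph of type $E_6$, and let $y$ be a generic point of the face with $S_y=J\cup C$. An element of $K^y\subset K^x$ stabilising $C$ also stabilises $C_j$, which has no symmetries. So the triple at $y$ is $(E_6,D_4,1)$, contradicting (B).
\end{proof}

\begin{proposition}\label{prop:suff}
If {\rm(A)} and {\rm(B)} hold, then $\rho_x$ is surjective for every $x\in\Fbar$.
\end{proposition}
\begin{proof}
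\emph{Step 1: passing to a quotient.} By Lemma \ref{lem:factors}(i), if a $K^x$-orbit of indices contains a folded index, then all its active indices are folded. Set $W_j^+=\Aut(C_j)\ltimes W_j$ for $j$ in such an orbit, and $W_j^+=W_j$ otherwise. Let $Y_j=V_{j,\CC}/W_j^+$, let $Z_j\subset Y_j$ be the image of $L_{j,\CC}$, and put
\begin{equation*}
Y=V_{0,\CC}\times\prod_jY_j,\qquad Z=V_{0,\CC}\times\prod_jZ_j .
\end{equation*}
The group $K^x$ acts on $Y$. Let $N_j^+$ be the group induced on $L_j$ by its stabiliser in $W_j^+$. Lemmas \ref{lem:factors}(ii) and \ref{lem:folded}(ii) show that $\CC[Z_j]=\CC[L_j]^{N_j^+}$ and that $\prod_jN_j^+\subset\overline\Gamma^x$. Therefore any $f\in\CC[L]^{\Gamma^x}$ is a regular function on $Z$, invariant under $K_F^x$. It is enough to extend $f$ to a $K^x$-invariant function on $Y$.

\emph{Step 2: for every $k\in K^x$ we have $f\circ k=f$ on $Z\cap k^{-1}Z$.} Let $F'=k^{-1}F$, and let $I$ be the set of indices $j$ such that $j$ and $kj$ are both active. Then
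\begin{equation*}
Z\cap k^{-1}Z=V_{0,\CC}\times\prod_{j\in I}\left(Z_j\cap k^{-1}Z_{kj}\right),
\end{equation*}
with the remaining coordinates equal to zero.

If $j$ is folded, then $K_{(j)}$ fixes $Z$ pointwise. So multiplying $k$ on the right by an element of $K_{(j)}$ changes neither $Z\cap k^{-1}Z$ nor the restriction of $k$ to it. It also preserves $I$ and the restriction of $k$ to each $L_i$ with $i\neq j$. By Lemma \ref{lem:factors} we may thus assume that $F'_j=F_j$ for all folded $j\in I$.

Let $I_0$ be the set of $j\in I$ with $F'_j=F_j$. For the other $j\in I$ we have $F'_j=\sigma_jF_j$ with $\sigma_j\in\Omega_j$, and Lemma \ref{lem:twisted} applies by (B). Let $I_a$ and $I_b$ be the sets of those indices that fall in its cases (a) and (b), respectively. We obtain
\begin{align*}
Z\cap k^{-1}Z&=P\times\prod_{j\in I_a}{\rm Spec}\,\CC[q_j]/(q_j^{\mu(C_j)}),\\
\text{where}\quad P&=V_{0,\CC}\times\prod_{j\in I_0}Z_j\times\prod_{j\in I_b}(Z_j\cap\sigma_jZ_j).
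\end{align*}
For $j\in I_a$ the graph $C_j$ is a mixed component of $J\cup J'$. So a function on $Z\cap k^{-1}Z$ is uniquely a sum $\sum_c\varphi_cq^c$, where $\varphi_c\in\CC[P]$ and $c$ runs through the colourings supported in $I_a$.

Fix such a colouring $c$, and let $h$ be given by (A). Then $h\in K^x$ and $k'=kh\in K^x_F$. The element $h$ fixes $V_0$ pointwise, as well as $L_j$ for $j\in I_0$. For $j\in I_b$ it fixes a non-zero vector of $V_j$ and maps $F_j$ to $F'_j$, so it acts on $V_j$ as $\sigma_j$. By Lemma \ref{lem:twisted}(b), $h$ is the identity on $P$. Consequently $k$ and $k'$ agree on $P$. Since $h$ preserves $c$, they also transport $c$ to the same function $c'=c\circ k^{-1}=c\circ k'^{-1}$.

Let $\psi\in\CC[kP]$ be the coefficient of $q^{c'}$ in the restriction of $f$ to the subscheme $kP\times\prod_{c'(j)\neq0}Z_j$ of $Z$. As $q_{kj}\circ k=q_j$, the coefficient of $q^c$ in $f\circ k$ is $\psi\circ k|_P$. For the same reason the coefficient of $q^c$ in $f\circ k'$ is $\psi\circ k'|_P$. These two coefficients are equal, and $f\circ k'=f$. Since $c$ was arbitrary, Step 2 is proved.

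\emph{Step 3: gluing.} Consider the functions $f\circ k$ on the subvarieties $k^{-1}Z$, for $k\in K^x$. By Step 2, applied to $k_2k_1^{-1}$, the functions $f\circ k_1$ and $f\circ k_2$ agree on $k_1^{-1}Z\cap k_2^{-1}Z$. The $j$-th factor of $k^{-1}Z$ is $k^{-1}Z_{kj}$. By Lemma \ref{lem:factors}(i), those factors that differ from the origin form at most one $\Omega_j$-orbit. If $W_j^+$ contains $\Aut(C_j)$, this orbit has one element, and an adapted basis of $\CC[Y_j]$ clearly exists. Otherwise it is provided by Lemma \ref{lem:twisted}, applied at an active index in the orbit of $j$; if there is no such index, only the origin occurs.

Lemma \ref{lem:glue} now gives $g\in\CC[Y]$ with $g=f\circ k$ on $k^{-1}Z$ for all $k\in K^x$. Every $K^x$-translate of $g$ restricts to $f$ on $Z$. Their average is the required invariant.
\end{proof}

We can now answer the question from Section \ref{sec:basic}.

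\begin{theorem}\label{thm:main}
Let $\HH$ be any admissible arrangement, and let $\WW=K\ltimes W$ be any group of isometries which acts properly, contains $W$ and preserves $\HH$. Let $L$ be the flat spanned by a face $F$ of $\Abar$.
\begin{enumerate}[label=(\roman*)]
\item The stratum $X(\HH,K,L)$ is normal if and only if {\rm(A)} and {\rm(B)} hold.
\item It is smooth if and only if {\rm(A)} and {\rm(B)} hold and, for every $x\in F$, the group $\overline K_F^x$ is generated by reflections of $L$.
\end{enumerate}
If $K$ is finite, the last requirement means that $\overline K_F$ is generated by reflections.
\end{theorem}
\begin{proof}
(i) Necessity is proved in Propositions \ref{prop:necA} and \ref{prop:necB}. Conversely, assume (A) and (B). By Lemmas \ref{lem:local} and \ref{lem:R} it suffices to prove that $\rho_x$ is surjective for $x\in\Fbar$. This is Proposition \ref{prop:suff}.

(ii) If $X$ is normal, then $X\simeq\Lc/\overline\Gamma$. By the Chevalley--Shephard--Todd theorem and Lemmas \ref{lem:local} and \ref{lem:R}, it is smooth if and only if $\overline K_F^x\ltimes R^x$ is generated by reflections for all $x\in\Fbar$. For $x\in F$ we have $R^x=1$, so the stated condition is necessary. For $x\in\Fbar$, the finite group $K_F^x$ fixes a point of the convex set $F$, hence also points $y\in F$ arbitrarily close to $x$. For such $y$ we have $K_F^y=K_F^x$. As $R^x$ is generated by reflections, the condition is sufficient.

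If $K$ is finite, then $K_F$ fixes a point of $F$. The last claim follows because stabilisers of points in a finite reflection group are generated by reflections.
\end{proof}

The next example shows that the exact values of $\mu$ matter.

\begin{example}\label{ex:alternating}
Let $m,t\geq2$, and let $W$ be the product of $t$ copies of the group of type $I_2(2m)$. Let the symmetric group $K=\mathfrak S_t$ permute the factors, where an odd permutation acts in addition by the graph automorphism on every factor. Let $F$ be the product of $t$ copies of the same edge. Then $\Sigma=\{F,F'\}$, the closures of these faces meet only at the origin, and all $t$ components are mixed. Condition (B) holds. Condition (A) asks that every function from $\{1,\ldots,t\}$ to $\{0,\ldots,m-1\}$ be preserved by an odd permutation. So $X$ is normal if and only if $t>m$.

For $t\leq m$, condition (A$_0$) still holds, so $\nu$ is bijective. At a non-zero point $x\in\Fbar$ we have $K^x\subset K_F$, and Theorem \ref{thm:main} applied to $\WW^x$ shows that $\rho_x$ is surjective. Thus $X$ is unibranch of dimension $t$, and its only non-normal point is the origin.
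\end{example}

\section{Reductive groups}

In this section $G$ is a complex connected reductive group and $K=\pi_1(G)$, as in Section \ref{sec:jordan}. The action of $P^\vee/Q^\vee$ on each extended Dynkin diagram is given in the tables of \cite{Bou}. In particular, an element of this group fixing the node $0$, or a node in its orbit, is trivial.

\begin{theorem}\label{thm:reductive}
Let $X=\overline{\mathcal J}/\!/G$ be the stratum attached to the face $F$, and let $J=S_F$. Then $X$ is normal if and only if the following two conditions hold.
\begin{enumerate}[label=(\roman*)]
\item For every $F'\in\Sigma$ with $\Fbar\cap\overline{F'}\neq\emptyset$, there is $h\in K$ which fixes $\Fbar\cap\overline{F'}$ pointwise, stabilises each mixed component of $J\cup J'$, and satisfies $hF=F'$.
\item For no simple factor of $G$ is the part of $J$ in its extended diagram of one of the following types:
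\begin{itemize}
\item[$E_6$:] $D_4$;
\item[$E_7$:] $D_4$, $D_4+A_1$;
\item[$E_8$:] $D_4$, $D_4+A_1$, $D_4+2A_1$, $D_4+A_2$, $D_6$, $E_6$;
\item[$F_4$:] $B_2$.
\end{itemize}
\end{enumerate}
The stratum is smooth if and only if it is normal and the permutation group induced on $S\setminus J$ by the torsion subgroup of $K_F$ is generated by transpositions.
\end{theorem}
\begin{proof}
Clearly (i) implies (A). Conversely, assume (A) and fix $F'$. The pointwise stabiliser $H$ of $\Fbar\cap\overline{F'}$ in $K$ permutes the components of $J\cup J'$. Choose one mixed component from each $H$-orbit that contains any, and let $c$ be the indicator function of the chosen set. An element of $H$ preserving $c$ stabilises each chosen component. As $H$ is abelian, it stabilises every component in their orbits. So (A) is equivalent to (i).

Assuming (A), we show that (B) is equivalent to (ii). If $C$ is a component of $S_x$, then the nodes adjacent to $C$ are not in $J$. It follows that the subsets in (ii) are exactly those for which a pair $(C,J\cap C)$ from Definition \ref{def:exceptional}(i) occurs at some point of $\Fbar$. In type $E_8$, for instance, they are $D_6$, $E_6$, and the unions of $\{2,3,4,5\}$ with a proper subset of $\{7,8,0\}$.

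If such a pair occurs, then it occurs with $\Omega^x_C=1$. This is clear when the simple factor has type $E_8$ or $F_4$. For a factor of type $E_6$ or $E_7$, take $x$ generic in the face with $S_x=J\cup C$. Then $K^x$ fixes a node in the orbit of $0$, so it acts trivially on that extended diagram.

Case (ii) of Definition \ref{def:exceptional} never occurs, because $K$ acts trivially on an extended diagram of type $F_4$. Case (iii) requires a factor of type $E_6$, with $C=\{2,3,4,5\}$, and some $k\in K^x$ that moves $J\cap C$. For $F'=kF$ the node $0$ lies outside $J\cup J'$. So the element $h$ given by (A$_0$) acts trivially on this diagram, which contradicts $hF=F'$. The normality criterion now follows from Theorem \ref{thm:main}(i).

The face $F$ is a product of a vector space and of open simplices whose vertices are indexed by $S\setminus J$. The torsion subgroup of $K_F$ acts trivially on the vector space and fixes the barycentre of the product of the simplices. It contains $K_F^x$ for every $x$. As in the proof of Theorem \ref{thm:main}, smoothness of a normal stratum therefore means that this subgroup acts on $L$ as a reflection group. An element of it acts as a reflection exactly when it induces a transposition of $S\setminus J$.
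\end{proof}

For example, the normal strata for ${\rm PGL}_n$ are those for which $S\setminus J$ consists of $d$ equally spaced nodes, with $d\mid n$. The group $K_F$ permutes these nodes cyclically, so the stratum is smooth if and only if $d\leq2$.

\begin{example}\label{ex:product}
Let $G=({\rm Sp}_4\times{\rm SL}_2)/\{\pm(1,1)\}$, so that $K=\{1,k\}$. Let $F=F_1\times F_2$, where $F_1$ is the edge with vertices $x_0,x_1$ in the alcove of ${\rm Sp}_4$, and $F_2$ is the alcove of ${\rm SL}_2$. Then $\Fbar\cap k\Fbar=\{x_1\}\times\overline{F_2}$ is not fixed pointwise by $k$, so $X$ is not normal. On the other hand, the strata attached to $F_1$ and $F_2$ are normal in each of ${\rm Sp}_4$, ${\rm PSp}_4$, ${\rm SL}_2$ and ${\rm PSL}_2$.
\end{example}

\subsection{Simple groups}

We finally determine when the requirement on mixed components in Theorem \ref{thm:reductive}(i) goes beyond (A$_0$).

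\begin{lemma}\label{lem:mixed}
Assume {\rm(A$_0$)}, and let $h$ be as in {\rm(A$_0$)} for some $F'$. Suppose that $hC\neq C$ for a mixed component $C$. Then $C$ lies in an extended diagram of type $D_{2m}$, with $m\geq4$ even. The nodes of this diagram outside $J$ are $a,m,b$, with $a\in\{0,1\}$ and $b\in\{2m-1,2m\}$, and only $m$ lies outside $J\cup J'$.
\end{lemma}
\begin{proof}
Let $\hat J$ and $\hat J'=h\hat J$ be the complements of $J$ and $J'$ in the extended diagram containing $C$. The element $h$ fixes every node of the non-empty set $\hat J\cap\hat J'$. It moves the component $C$ of the complement of that set, and $C$ has at least two nodes. The action of $P^\vee/Q^\vee$ leaves two possibilities. Either the type is $E_6$ or $E_7$, with $4\in\hat J\cap\hat J'$ and $C$ an arm of type $A_2$ or $A_3$. Or the type is $C_{2m}$ or $D_{2m}$, with $\hat J\cap\hat J'=\{m\}$ and $h$ exchanging the two halves of the diagram. In all cases $\hat J$ meets both $C$ and $h^{-1}C$. We shall use that if $s\in\hat J$ and $s^*\neq s$, then by (A$_0$) some element of $K$ moves $s$ and fixes the rest of $\hat J$.

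In types $E_6$ and $E_7$ the nodes of $C$ and $h^{-1}C$ have trivial stabiliser in $P^\vee/Q^\vee$. Hence $s^*=s$ for all $s\in\hat J$. This forces $\hat J$ to meet each of these two arms either in the whole arm or in its middle node. Then $\hat J\cap\hat J'$ meets $C$, a contradiction.

In types $C_{2m}$ and $D_{2m}$ the node $m$ is fixed by $K$, so $m^*=m$. Its component in $J\cup\{m\}$ has type $A$, so $m$ is the middle node of that component. The nodes adjacent to the component are then exchanged by $h$ and lie in $\hat J\cap\hat J'$, which is impossible, unless the type is $D_{2m}$ and $\hat J=\{a,m,b\}$ as in the statement. In that case $m\geq3$, because $C$ is connected and has at least two nodes. The node $b$ has trivial stabiliser, so $a^*=a$. As $a^*$ is computed in a graph of type $D_m$, the integer $m$ is even.
\end{proof}

We take ${\rm HSpin}_{4m}$ to be the group of type $D_{2m}$ for which $K$ is generated by the symmetry $\tau\colon j\mapsto2m-j$.

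\begin{corollary}\label{cor:simple}
Suppose that $G$ is simple, or that it has no simple factor of type $D_{4r}$ with $r\geq2$. Then $X$ is normal if and only if {\rm(A$_0$)} and condition {\rm(ii)} of Theorem \ref{thm:reductive} hold, with the following exception. For $G={\rm HSpin}_{8r}$ with $r\geq2$, the stratum with $S\setminus J=\{0,2r,4r-1\}$ satisfies both conditions and is not normal.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:reductive} and Lemma \ref{lem:mixed}, we need only consider $G$ simple of type $D_{2m}$ with $m=2r\geq4$ and $S\setminus J=\{a,m,b\}$, where $K$ contains an element that exchanges the two halves of the diagram and moves $F$. Such a $J$ is self-opposed, so $\Sigma=KF$.

If $K=P^\vee/Q^\vee$, then $K$ contains the element exchanging $0$ with $1$ and $2m-1$ with $2m$. This element maps $F$ to the only other face in $\Sigma$ and stabilises both halves, so $X$ is normal.

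Otherwise $K$ has order $2$, and up to a graph automorphism $K=\langle\tau\rangle$. The only subsets $\{a,m,b\}$ moved by $\tau$ are $\{0,m,2m-1\}$ and its image, and they give the same stratum. The intersection $\Fbar\cap\tau\Fbar$ is the vertex $x_m$, which is fixed by $\tau$. So (A$_0$) holds. But $\tau$ exchanges the two mixed components, so $X$ is not normal.
\end{proof}

\begin{remark}\label{rem:correction}
The exceptional stratum in Corollary \ref{cor:simple} has $J$ of type $2A_{2r-1}$, and its non-normality can be seen directly. At $x=x_{2r}$ the group $\WW^x$ is the Weyl group of type $D_{2r}\times D_{2r}$, extended by an element exchanging the factors. Up to scalars it has one quadratic invariant. The flat $L$ is a sum of two lines, and $\overline\Gamma^x=\{\pm1\}^2$ has two independent quadratic invariants. So $\rho_x$ is not surjective.

The corresponding stratum for ${\rm Spin}_{8r}$ is normal, and the only node common to $S\setminus J$ and its image under $\tau$ is fixed by $K$. Hence the criterion for half-spin groups in \cite[\S9.3.4]{CE} would declare $X$ normal. The proof given there excludes the subsets of type $dA_h$ that omit the middle node and are not $K$-stable. That step does not apply when $d=2$.
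\end{remark}

\end{document}
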